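\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}

\title{Iterating Gaussian processes into the pseudo-arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,X_2,\ldots$ be independent copies of a continuous Gaussian process with stationary increments and concave variance. Their compositions define a random chainable continuum. For Brownian motion this continuum was introduced by Kiss and Solecki, and Casse and Curien showed that it is not the pseudo-arc. We prove that it is almost surely the pseudo-arc as soon as the process is close enough to being discontinuous. This provides a probabilistic construction of the pseudo-arc, a problem going back to Bing. We also locate the transition. Among the continuous processes whose increments over time $t$ have standard deviation of order $(\log\frac1t)^{-1/2}(\log\log\frac1t)^{-\alpha}(\log\log\log\frac1t)^{-\beta}$, the pseudo-arc appears if and only if $\alpha=1$.
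\end{abstract}

\noindent{\footnotesize\emph{AMS subject classifications.} Primary 60G15, 54F15; secondary 60G17, 60J05.}

\section{Introduction}

Let $X=(X(t),t\in\R)$ be a centered Gaussian process with continuous paths such that $X(0)=0$ and
\[
E\big[(X(t)-X(s))^2\big]=\sigma^2(|t-s|).
\]
We assume throughout that \emph{$\sigma^2$ is concave on $[0,\infty)$ and not identically zero}. This class contains two-sided Brownian motion, fractional Brownian motion with Hurst index $H<1/2$, and much rougher processes. Take independent copies $X_1,X_2,\ldots$ of $X$ and set, for $1\le k\le n$,
\[
W_{k,n}:=X_k\circ X_{k+1}\circ\cdots\circ X_{n-1},\qquad W_{k,k}:=\mathrm{id}.
\]
When $X$ is Brownian motion, Curien and Konstantopoulos \cite{CK14} proved that the occupation measure of $W_{1,n}$ converges in distribution. They asked which other processes have a limit under infinite iteration; see \cite{CM16} for stable processes and reflected Brownian motion.

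Kiss and Solecki \cite{KS21} discovered that the Brownian iteration also has a topological limit. We shall see in Proposition \ref{limit} that their construction works in our whole class. Almost surely, for every $k$ and every nondegenerate compact interval $J$, the images $W_{k,n}(J)$ converge as $n\to\infty$ to a nondegenerate interval $I_k$ which does not depend on $J$. We have $X_k(I_{k+1})=I_k$, and the object of this paper is the inverse limit
\[
\cC:=\Big\{(x_n)_{n\ge1}\in\prod_{n\geq1} I_n:\ X_n(x_{n+1})=x_n\text{ for all }n\Big\}.
\]

Recall that a \emph{continuum} is a nonempty compact connected metric space. It is \emph{chainable} if it is homeomorphic to an inverse limit of compact intervals. It is \emph{decomposable} if it is the union of two proper subcontinua, and \emph{hereditarily indecomposable} if none of its subcontinua is decomposable; see \cite{Nad92}. Bing \cite{Bin51} proved that, up to homeomorphism, there is only one nondegenerate chainable hereditarily indecomposable continuum, the \emph{pseudo-arc}. He also proved that it is the typical planar continuum in the sense of Baire.

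The motivation for $\cC$ is to find a probabilistic counterpart of this last fact. Bing \cite{Bin55} speculated in 1955 that the pseudo-arc might arise from chains refining one another like random walks. As reported in \cite{KS21}, Prajs pointed out in 2018 that even a precise model was missing. Kiss and Solecki proposed the Brownian continuum $\cC$ and proved that it is indecomposable. But Casse and Curien \cite{CC21}, who also raise the question of a natural probabilistic construction of the pseudo-arc, showed that this continuum has decomposable subcontinua. To our knowledge, the existing constructions either design the bonding maps to be crooked \cite{Hen64,MT91} or rely on Baire category \cite{BKU00,CO22}.

Our main result is that the iteration does produce the pseudo-arc, provided that Brownian motion is replaced by a process at the edge of continuity. Write $\ell_1(t)=\log(1/t)$ and $\ell_{p+1}(t)=\log\ell_p(t)$, and suppose that, as $t\to0$,
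\begin{equation}\label{family}
\sigma(t)\asymp \frac1{\sqrt{\ell_1(t)}\;\ell_2(t)^{\alpha}\,\ell_3(t)^{\beta}} .
\end{equation}
The square of the right-hand side is increasing and concave near $0$, so such variances exist. For monotone $\sigma$, a continuous version exists if and only if $\int_{0+}\sigma(s)s^{-1}\ell_1(s)^{-1/2}\,\mathrm ds<\infty$ (see \cite{MS70} and \cite[Chapter 6]{MR06}). Here this means that $\alpha>1$, or that $\alpha=1$ and $\beta>1$.

\begin{theorem}\label{main}
Assume \eqref{family}. If $\alpha=1$ and $\beta>1$, then $\cC$ is almost surely the pseudo-arc. If $\alpha>1$, then almost surely it is not.
\end{theorem}

No crookedness is put in by hand. The maps are i.i.d., Gaussian and unconditioned, and only the order of magnitude of $\sigma$ at the origin matters. The theorem follows from a general criterion which compares
\[
m(t):=E\Big[\max_{[0,t]}X\Big]\qquad\text{and}\qquad \eta(t):=\sigma(t)\sqrt{\log(1/t)} .
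\]
The first quantity is the typical height of $X$ over an interval of length $t$. The second bounds the fluctuations of this height, uniformly in the position of the interval. We say that $X$ is \emph{logarithmic} if there is a constant $C$ such that $\eta(s)\le C\eta(t)$ and $\eta(t)\le C\eta(t^2)$ for all small $s\le t$.

\begin{theorem}\label{criterion}
\begin{enumerate}
\item[(i)] Suppose that, for some $\theta>1$ and all small $t$,
\begin{equation}\label{P}
\log\frac1{\eta(t)}\ \ge\ \Big(\log\frac1{m(t)}\Big)^{\theta}.
\end{equation}
Then $\cC$ is almost surely the pseudo-arc.
\item[(ii)] Suppose that $X$ is logarithmic and that $\log\frac1{\eta(t)}=O\big(\log\frac1{m(t)}\big)$ as $t\to0$, or that $X$ is a fractional Brownian motion with $H<1/2$. Then $\cC$ almost surely contains a decomposable subcontinuum.
\end{enumerate}
\end{theorem}

By (ii), the exponent $\theta>1$ in (i) cannot be replaced by $1$. The mechanism behind (i) is that the running maximum of such a process is far more regular than the process itself. Follow two nested subcontinua through the projections onto $I_1,I_2,\ldots$. Irregularity of the paths forces the larger projection to shrink extremely fast. Regularity of the running maximum prevents the difference between the two projections from shrinking as fast. So the smaller one cannot keep filling half of the larger one.

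Section \ref{s:limit} constructs $\cC$ and deduces Theorem \ref{main} from Theorem \ref{criterion}. The two parts of Theorem \ref{criterion} are proved in Sections \ref{s:pseudo} and \ref{s:dec}. We end with comments and open questions.

\section{The limiting continuum}\label{s:limit}

All intervals are compact, and $|J|$ is the length of $J$. The positive constants $c,C$ depend only on the law of $X$ and may change from line to line.

\subsection{Gaussian estimates}

Concavity gives
\begin{equation}\label{doubling}
\sigma(t)\le\sigma(\lambda t)\le\sqrt\lambda\,\sigma(t)\qquad(\lambda\ge1),
\end{equation}
and in particular $\sigma(t)\ge c\sqrt t$ for $t\le1$.

The Cameron--Martin space of $X$ consists of the functions $h(t)=E[X(t)\zeta]$ with $\zeta\in L^2$. The projection of $\zeta$ on the closed linear span of $X$ is denoted by $\hat h$, and $\|h\|:=\|\hat h\|_2\le\|\zeta\|_2$. We have $|h(t)-h(s)|\le\sigma(|t-s|)\|h\|$. A functional $F$ of the path is \emph{$s$-Lipschitz} if $|F(\omega+h)-F(\omega)|\le s\|h\|$ for all paths $\omega$ and all such $h$. Let $\bar\Phi$ be the standard Gaussian tail. We use four classical facts \cite{Bog98,LT91}, in which $F$ is $s$-Lipschitz.
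\begin{itemize}
\item \emph{Concentration.} $E[e^{\lambda(F-EF)}]\le e^{\lambda^2s^2/2}$ for all $\lambda\in\R$.
\item \emph{Isoperimetry.} If $P(F\ge y)\le\bar\Phi(z)$, then $P(F\ge y+\lambda s)\le\bar\Phi(z+\lambda)$ for $\lambda\ge0$.
\item \emph{Cameron--Martin formula.} $P(X\in\mathcal E+h)=E[\mathbf 1_{X\in\mathcal E}\exp(-\hat h-\|h\|^2/2)]$.
\item \emph{Sudakov's minoration.} If $t_1,\ldots,t_N$ are $d$-separated, then $E[\max_iX(t_i)]\ge c\,\sigma(d)\sqrt{\log N}$.
\end{itemize}
The maximum of $X$ over any interval of length $t$ has mean $m(t)$. The function $m$ is continuous and nondecreasing, with $m(0)=0$. Cutting $[0,Nt]$ into $N$ equal pieces and using concentration, we get
\begin{equation}\label{chain}
m(Nt)\le m(t)+\sigma(Nt)\sqrt{2\log N},\qquad\text{whence}\qquad m(t)\le m(t^2)+C\eta(t)
\end{equation}
for small $t$.

We also need to split $X$ at a given scale $r>0$. Let $\kappa_r$ be the right derivative of $\sigma^2$ at $r$, and put
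\[
\psi_r(t):=\sigma^2(t\wedge r)-\kappa_r\,(t\wedge r),\qquad t\geq0.
\]
Both $\psi_r$ and $\sigma^2-\psi_r$ are continuous, concave, nonnegative, and zero at $0$. Any such function is a mixture of the functions $t$ and $t\wedge\rho$, so it is the variance of a Gaussian process with stationary increments. In the sense of finite-dimensional distributions we may therefore write
\begin{equation}\label{split}
X(t)=Y(t)-Y(0)+X'(t),
\end{equation}
with $Y$ and $X'$ independent. Here $Y$ is stationary with covariance $\frac12(\psi_r(r)-\psi_r(|t|))$, which is positive definite by P\'olya's criterion. The process $X'$ has variance $\sigma^2-\psi_r$, so on $[0,r]$ it is a Brownian motion with diffusivity $\kappa_r$.

\subsection{Logarithmic processes}

If $X$ is logarithmic then, for small $t$ and all $B\ge1$,
\begin{equation}\label{logar}
\sigma(t^2)\ge c\,\sigma(t)\qquad\text{and}\qquad\sigma^2(t^B)\le C\sigma^2(t)/B .
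\end{equation}
The next lemma is a form of the Dudley--Fernique estimate, with its usual proof.

\begin{lemma}\label{formula}
If $X$ is logarithmic, then $m(t)\asymp\sum_{j\ge0}\eta(t^{2^j})$ as $t\to0$.
\end{lemma}

\begin{proof}
The upper bound follows by iterating \eqref{chain}. For the lower bound, let $N=\lfloor1/t\rfloor$ and $t_i=it^2$ for $0\le i<N$, and let $B\ge2$ be a power of $2$. Put $M_i=\max_{[t_i,t_i+t^B]}X-X(t_i)$. Then $\max_{[0,t]}X\ge\max_iX(t_i)+\min_iM_i$. Sudakov's minoration and concentration give
\[
m(t)\ge c\,\sigma(t^2)\sqrt{\log N}+m(t^B)-\sigma(t^B)\sqrt{2\log N}.
\]
By \eqref{logar}, this is at least $m(t^B)+c\eta(t)$ if $B$ is a large enough constant. Iterating, we find $m(t)\ge c\sum_j\eta(t^{B^j})\ge c'\sum_j\eta(t^{2^j})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{criterion}]
Under \eqref{family} we have $\eta\asymp\ell_2^{-\alpha}\ell_3^{-\beta}$, so $X$ is logarithmic. Note that $\ell_2(t^{2^j})=\ell_2(t)+j\log2$. If $\alpha=1$, the lemma gives $m\asymp\ell_3^{1-\beta}$. Then $\log(1/\eta)\sim\ell_3$ and $\log(1/m)\sim(\beta-1)\ell_4$, so \eqref{P} holds. If $\alpha>1$, the lemma gives $m\asymp\ell_2^{1-\alpha}\ell_3^{-\beta}$. Both logarithms are then of order $\ell_3$, and part (ii) applies.
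\end{proof}

\begin{remark}
One can zoom in on the transition. If $\sigma\asymp\ell_1^{-1/2}\ell_2^{-1}\exp(-\ell_3^{\rho})$ with $\rho>0$, then $\log(1/m)\sim\ell_3^\rho$ and $\log(1/\eta)\sim\ell_3+\ell_3^\rho$. So $\cC$ is the pseudo-arc if and only if $\rho<1$.
\end{remark}

\subsection{Convergence of the intervals}

For $s\ge1$, let $\cJ_s$ be the set of intervals $J\subset[-s,s]$ with $|J|\ge1/s$. Distances between intervals are Hausdorff distances. If $K$ is a subcontinuum of $\cC$, its $n$th projection $K_n$ is an interval, $X_n(K_{n+1})=K_n$, and $K$ is the inverse limit of the $K_n$ \cite[Lemma 2.6]{Nad92}.

\begin{proposition}\label{limit}
Almost surely, the following statements hold.
\begin{enumerate}
\item[(a)] For each $k$ there is a nondegenerate interval $I_k$ such that $W_{k,n}(J)\to I_k$ as $n\to\infty$, uniformly over $J\in\cJ_{n/2}$. Moreover $X_k(I_{k+1})=I_k$, and $I_n\in\cJ_{n/5}$ for large $n$.
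\item[(b)] Every proper subcontinuum $K$ of $\cC$ satisfies $|K_n|<2/n$ for large $n$.
\item[(c)] The continuum $\cC$ is indecomposable.
\end{enumerate}
\end{proposition}

We follow the plan of \cite{KS21}. Scaling is no longer available, and we replace it by a monotone coupling in the spirit of \cite{DF66}.

\begin{lemma}\label{trap}
For all integers $k,N\ge1$, with probability at least $1-CN^{-2}$ we have $W_{k,n}(J)\in\cJ_N$ for all $n\ge k$ and all $J\in\cJ_{N+n-k}$.
\end{lemma}

\begin{proof}
It suffices to show that $X$ maps $\cJ_{n+1}$ into $\cJ_n$ with probability at least $1-Cn^{-3}$. By \eqref{doubling}, \eqref{chain} and concentration, $|X|\le n$ on $[-n-1,n+1]$ except with probability $Ce^{-cn}$.

Next, each $J\in\cJ_{n+1}$ contains one of $O(n^2)$ grid intervals $G$ of length $1/(2n+2)$. Cut $G$ into ten equal parts and apply \eqref{split} with a fixed $r$ such that $\kappa_r>0$. For large $n$, the ten increments of $X$ have a joint density bounded by $Cn^5$. Hence $P(|X(G)|<1/n)\le Cn^{-5}$, and a union bound concludes.
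\end{proof}

\begin{lemma}\label{sync}
If $J\subset J'$ are nondegenerate intervals, then the distance between $W_{1,n}(J)$ and $W_{1,n}(J')$ tends to $0$ in probability.
\end{lemma}

\begin{proof}
The law of $|X(J)|$ depends only on $|J|$ and is stochastically increasing in $|J|$. It thus defines a monotone Markov kernel on $(0,\infty)$. Let $\Lambda,\Lambda'$ be independent chains with this kernel, started from $|J|$ and $|J'|$. Reversing the order of the $X_i$, we see that $\Lambda_n$ has the law of $|W_{1,n+1}(J)|$, and likewise for $\Lambda'_n$.

Take $N$ so large that $J,J'\in\cJ_N$. By Lemma \ref{trap}, at any given time both chains are in $[1/N,2N]$ with probability at least $1-CN^{-2}$. So this happens infinitely often with at least the same probability. From such a position, the next step gives $\Lambda\ge\Lambda'$ with probability at least
\[
P\big(|X([0,1/N])|\ge R\big)\,P\big(|X([0,2N])|\le R\big),
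\]
which is positive for large $R$. Letting $N\to\infty$, we see that $S:=\inf\{n:\Lambda_n\ge\Lambda_n'\}$ is almost surely finite.

Let $\phi(t)=t/(1+t)$. Monotonicity and the Markov property at time $S$ give $E\phi(\Lambda'_n)\le E\phi(\Lambda_n)+P(S>n)$. Therefore the nonnegative variable $\phi(|W_{1,n}(J')|)-\phi(|W_{1,n}(J)|)$ tends to $0$ in mean. Since the lengths are tight and the two intervals are nested, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
Fix $k$ and $\delta>0$, and take $N$ such that the bound $CN^{-2}$ of Lemma \ref{trap} is less than $\delta$. Each $J\in\cJ_N$ lies between $[-N,N]$ and one of finitely many grid intervals. By Lemma \ref{sync} there is $p>k$ such that, with probability at least $1-\delta$, all the intervals $W_{k,p}(J)$, $J\in\cJ_N$, are within $\delta$ of $W_{k,p}([-N,N])$. Now apply Lemma \ref{trap} at level $p$. With probability at least $1-2\delta$, the family
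\[
\{W_{k,n}(J):\ n\ge n_0,\ J\in\cJ_{n/2}\}
\]
has diameter at most $2\delta$ for $n_0=2p$. This diameter is nonincreasing in $n_0$, so it tends to $0$ almost surely. This defines $I_k$, and $X_k(I_{k+1})=I_k$ by continuity. Lemma \ref{trap} also gives $P(I_k\notin\cJ_N)\le CN^{-2}$. So $I_k$ is nondegenerate, and the Borel--Cantelli lemma completes the proof of (a).

If $|K_n|\ge2/n$ infinitely often, then $K_n\in\cJ_{n/2}$ infinitely often. Since $K_k=W_{k,n}(K_n)$, we get $K_k=I_k$ for all $k$, that is, $K=\cC$. This proves (b). Finally, if $\cC$ were the union of two proper subcontinua, we would have $|I_n|<4/n$ for large $n$, contradicting (a).
\end{proof}

\section{Hereditary indecomposability}\label{s:pseudo}

In this section we prove Theorem \ref{criterion}(i). The argument is deterministic once we have two uniform estimates on the sample paths. These estimates hold for every process in our class.

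\subsection{Oscillations and records}

\begin{lemma}\label{osc}
There is $C$ such that, almost surely, for all large $n$ and all intervals $J\subset[-n,n]$ with $0<|J|\le2/n$,
\[
|X_n(J)|\ge 2m(|J|)-C\eta(|J|).
\]
\end{lemma}

\begin{proof}
Let $G$ be a dyadic interval of length $2^{-i}$. The variable $|X(G)|$ has mean $2m(2^{-i})$ and is $\sigma(2^{-i})$-Lipschitz. It is therefore at least $2m(2^{-i})-C\sigma(2^{-i})\sqrt i$, except with probability $2^{-10i}$. Summing over all $G\subset[-n,n]$ with $2^i\ge n$ gives $O(n^{-8})$, so the Borel--Cantelli lemma applies. It remains to note that $J$ contains such a $G$ with $|G|>|J|/4$, and that $m(|J|)\le m(|G|)+C\sigma(|J|)$ by \eqref{chain}.
\end{proof}

The second estimate is the key one. It says that a slight enlargement of an interval barely enlarges its image.

\begin{lemma}\label{record}
There is $C$ such that, almost surely, the following holds for all large $n$. If $A\subset J\subset[-n,n]$ are intervals with $|J|\le2/n$ and $0<\eps:=|J|-|A|\le|J|/2$, then
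\[
|X_n(J)|-|X_n(A)|\le C\,\eta(|J|)\left(\frac{\log|J|}{\log\eps}\right)^{1/3}.
\]
\end{lemma}

\begin{proof}
For integers $j\ge i\geq1$, $u\in\R$ and a constant $C_0\ge1$, set
\[
F_u:=\max_{[u,u+2^{-j}]}X-\max_{[u-2^{-i},u]}X,\qquad y=y_{ij}:=C_0\,\sigma(2^{-i})\sqrt i\,(i/j)^{1/3}.
\]
The law of $F_u$ does not depend on $u$, and $F:=F_0$ is $\sqrt2\sigma(2^{-i})$-Lipschitz. We claim that, if $C_0$ and $i$ are large enough,
\begin{equation}\label{jump}
P(F\ge2y)\le 2^{-j}\,2^{-10i}j^{-2}.
\end{equation}

Suppose first that $j<4i$. Since $EF=m(2^{-j})-m(2^{-i})\le0$, concentration bounds the probability by $\exp(-C_0^2i/3)$, which is enough.

Suppose now that $j\ge4i$. For integers $l\ge0$ we have
\[
E\Big[\Big(\max_{[0,2^{-j}]}X-\max_{[-l2^{-j},0]}X\Big)_+\Big]=m((l+1)2^{-j})-m(l2^{-j}).
\]
The left-hand side is nonincreasing in $l$, and equals $E[F_+]$ for $l=2^{j-i}$. Averaging over $0\le l<2^{j-i}$ therefore gives $E[F_+]\le2^{i-j}m(2^{-i})$. Since $y\ge c2^{-i/2}j^{-1/3}$, Markov's inequality yields
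\[
P(F\ge y)\le j2^{2i-j}=:\bar\Phi(z).
\]
Here $z\ge c\sqrt j$, because $j\ge4i$. We apply isoperimetry with $\lambda=y/(\sqrt2\sigma(2^{-i}))$, together with the inequality $\bar\Phi(z+\lambda)\le\bar\Phi(z)e^{-\lambda z}$. This gives
\[
P(F\ge2y)\le j2^{2i-j}\exp\big(-cC_0\,i^{5/6}j^{1/6}\big).
\]
As $i^{5/6}j^{1/6}\ge\max(i,j^{1/6})$, the bound \eqref{jump} follows for large $C_0$.

Sum \eqref{jump} over $u\in2^{-j}\Z\cap[-n-1,n+1]$, $j\ge i$ and $2^i\ge n$. The result is $O(n^{-9})$. Almost surely, for large $n$, the process $X_n$ thus satisfies $F_u<2y_{ij}$ for all these $(i,j,u)$. The same holds for $-X_n$ and for the time reversals of $\pm X_n$, which have the same law.

Now let $A=[s,t]$ and $J=[s',t']$. Choose $i,j$ with $|J|/16<2^{-i}\le|J|/8$ and $\eps/8<2^{-j}\le\eps/4$, so that $j\ge i$. Let $u_0$ be the largest point of $2^{-j}\Z$ not exceeding $t$. Then $[u_0-2^{-i},u_0]\subset A$ and $t'\le u_0+9\cdot2^{-j}$. At each of the nine grid steps following $u_0$, the running maximum started at $s$ increases by at most $2y_{ij}$. Hence $\max_{[s,t']}X_n\le\max_AX_n+18y_{ij}$. The same argument applies on the left of $A$, and to minima. We conclude that $|X_n(J)|-|X_n(A)|\le36y_{ij}$, which is the desired bound.
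\end{proof}

\subsection{Proof of Theorem \ref{criterion}(i)}

Assume \eqref{P}. Since $m(t)\to0$, we have $\eta(t)\le m(t)^2$ for small $t$. By \eqref{chain}, the numbers $m_j:=m(e^{-2^j})$ satisfy $m_{j+1}\ge m_j-Cm_j^2$ for large $j$, so that $1/m_{j+1}\le1/m_j+2C$. Consequently, for small $t$,
\begin{equation}\label{mlower}
m(t)\ge \frac c{\log\log(1/t)} .
\end{equation}

We work on the almost sure event where Proposition \ref{limit} and Lemmas \ref{osc} and \ref{record} hold. By Bing's characterization, it is enough to show that no subcontinuum $K$ of $\cC$ is the union of two proper subcontinua $A$ and $A'$. Suppose otherwise. By Proposition \ref{limit}, $K\ne\cC$, and $t_n:=|K_n|<2/n$ and $K_{n+1}\subset[-n,n]$ for large $n$. Since $K_n=A_n\cup A_n'$, we may assume that $|A_n|\ge t_n/2$ for infinitely many $n$. Put $\eps_n:=t_n-|A_n|$. As $A\ne K$, we have $\eps_n>0$ for all large $n$. Define
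\[
L_n:=\log(1/t_n),\qquad a_n:=\frac{\log\eps_n}{\log t_n}\ge1 .
\]
All the inequalities below are meant for large $n$. We shall bound the growth of $L_n$ from below and from above, and see that the two bounds are incompatible.

\medskip\noindent\emph{Lower bound.} By Lemma \ref{osc} and $\eta\le m^2$,
\begin{equation}\label{tn}
t_n\ge m(t_{n+1}).
\end{equation}
With \eqref{mlower} this gives $\log L_{n+1}\ge ce^{L_n}$. Since $L_n\to\infty$, we obtain
\begin{equation}\label{fast}
L_{n+1}/2\ \ge\ \exp\big(\exp(L_n/2)\big).
\end{equation}

\noindent\emph{Upper bound.} If $\eps_{n+1}\le t_{n+1}/2$, then Lemma \ref{record} gives
\begin{equation}\label{en}
\eps_n\le C\,\eta(t_{n+1})\,a_{n+1}^{-1/3}.
\end{equation}
In particular $\eps_n\le m(t_{n+1})/2\le t_n/2$. The inequality $\eps_n\le t_n/2$ therefore propagates from $n+1$ to $n$. It holds infinitely often, so it holds for all large $n$, and so does \eqref{en}.

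By \eqref{P} and \eqref{tn}, we have $\log(1/\eta(t_{n+1}))\ge L_n^\theta$. Taking logarithms in \eqref{en}, we find
\[
a_nL_n\ \ge\ \tfrac12L_n^\theta+\tfrac13\log a_{n+1}.
\]
It follows that $L_n\le(2a_n)^{1/(\theta-1)}$, so $a_n\to\infty$, and that $\log a_{n+1}\le3a_nL_n$. Setting $b_n:=a_n^{2+1/(\theta-1)}$, we deduce
\begin{equation}\label{slow}
L_n\le b_n\qquad\text{and}\qquad b_{n+1}\le\exp(b_n).
\end{equation}

Fix a large $n$, and write $\exp^{\circ j}$ for the $j$th iterate of the exponential. By \eqref{fast} and \eqref{slow},
\[
\exp^{\circ2j}(L_n/2)\ \le\ L_{n+j}\ \le\ \exp^{\circ j}(b_n)\qquad\text{for all }j\ge1 .
\]
Thus $\exp^{\circ j}(L_n/2)\le b_n$ for all $j$, which is absurd. \qed

\section{Decomposable subcontinua}\label{s:dec}

We now prove Theorem \ref{criterion}(ii). As in \cite{CC21}, we build a sequence of well-shaped crossings near the origin. The Markov property and the scaling used there are not available, and the shape we need may be very unlikely for any given crossing. We create it by a Cameron--Martin shift, and pay for the shift with the large number of places where it can be performed.

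Under either hypothesis of (ii) there is $\gamma\ge1$ such that, as $t\to0$,
\begin{equation}\label{N}
m(t)^\gamma=o(\eta(t)),\quad \sigma(t)=O(\sigma(t^\gamma)),\quad \sigma(t^{1/10})=O(\sigma(t)^{1/10}),\quad \psi_t(t)\ge c\,\sigma^2(t).
\end{equation}
For fractional Brownian motion, take $\gamma=1$ and note that $\psi_t(t)=(1-2H)\sigma^2(t)$. In the logarithmic case, take $\gamma$ large and use \eqref{logar}; the last property follows from
\[
\psi_t(t)\ge\psi_t(t^2)\ge\sigma^2(t^2)-t\sigma^2(t).
\]
In both cases $\eta(t)\to0$ (by Lemma \ref{formula} in the logarithmic case), and the second inequality of \eqref{logar} holds.

\subsection{Clean crossings}

Let $g(t):=t^\gamma/10$. For an interval $J=[a,b]$ with $0<|J|\le1$, set
\[
J^-:=[a,\,b-g(|J|)],\qquad J^+:=[a+g(|J|),\,b].
\]
These are two proper subintervals whose union is $J$.

\begin{definition}
An interval $\tilde J$ is a \emph{clean crossing} of $J$ by a continuous function $f$ if $f(\tilde J)=J$, $f(\tilde J^-)\subset J^-$ and $f(\tilde J^+)\subset J^+$.
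\end{definition}

\begin{proposition}\label{key}
Let $\delta_n:=e^{-n^3}$. For all large $n$ and every interval $J\subset[-\delta_n,\delta_n]$ with $0<|J|\le e^{-n^4}$, with probability at least $1-Cn^{-3}$ there is a clean crossing $\tilde J\subset[0,\delta_{n+1}]$ of $J$ by $X$ such that $|\tilde J|\le e^{-(n+1)^4}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{criterion}(ii), given Proposition \ref{key}]
Start from $J_N=[0,e^{-N^4}]$ with $N$ large. Given $J_n$, let $J_{n+1}$ be a clean crossing of $J_n$ by $X_n$ as in the proposition. The conditions on $J_{n+1}$ are closed, so we can choose it measurably by taking the lexicographically first one. Then $J_n$ is independent of $X_n$, and the construction goes on forever with probability at least $1-CN^{-2}$.

On this event, let $K$ be the set of sequences $(x_n)_{n\ge1}$ such that $X_n(x_{n+1})=x_n$ for all $n$ and $x_n\in J_n$ for $n\ge N$. Define $K^-$ and $K^+$ in the same way from $J_n^-$ and $J_n^+$. These three sets are continua. They lie in $\cC$, because $x_k\in W_{k,n}([-1,1])$ for all large $n$. A point of $K$ has $x_n\in J_n^-$ infinitely often or $x_n\in J_n^+$ infinitely often, and then the same holds for all $n\ge N$. So $K=K^-\cup K^+$. Finally $K_N=J_N$ by surjectivity, while $K_N^\pm\subset J_N^\pm\neq J_N$. Hence $K$ is decomposable, and we conclude by letting $N\to\infty$.
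\end{proof}

It remains to prove Proposition \ref{key}. Let $J=[a,b]$ be as in its statement, with midpoint $x$ and length $\Delta$, and let $\eps:=g(\Delta)$. By continuity we can choose $\tau\in(0,1/3]$ such that
\begin{equation}\label{tau}
m(4\tau)+3w+\eps=\Delta/2,\qquad\text{where}\quad T:=\log(1/\tau),\quad w:=T^{1/4}\sigma(\tau).
\end{equation}
Since $\sigma(\tau)\le w\le\Delta$, we have $\tau\le C\Delta^2$. Hence $4\tau\le e^{-(n+1)^4}$ and $T\ge n^4$. We also have $\Delta\le C(m(\tau)+w)$ and $w=o(\eta(\tau))$, so \eqref{N} gives
\begin{equation}\label{height}
\eps+w=o(\eta(\tau)).
\end{equation}
Here and below, $o(\cdot)$ refers to $n\to\infty$, uniformly in $J$.

\subsection{Many candidates}

For $u>0$, let
\[
U_u:=[u,u+4\tau],\qquad V_u^-:=[u,u+\tau],\qquad V_u^+:=[u+3\tau,u+4\tau].
\]
Let $D_u$ be the largest of the distances from $m(4\tau)$ to the four numbers
\[
\max_{U_u}X-X(u),\quad \max_{V_u^+}X-X(u),\quad X(u)-\min_{U_u}X,\quad X(u)-\min_{V_u^-}X .
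\]
We call $u$ a \emph{candidate} if $|X(u)-x|\le w$ and $D_u\le w$. By \eqref{tau}, a candidate satisfies
\begin{equation}\label{cand}
a+\eps<X<b-\eps\ \text{ on }U_u,\qquad \max_{V_u^+}X\ge b-\eps-5w,\qquad\min_{V_u^-}X\le a+\eps+5w .
\end{equation}

We look for candidates at many scales. Let $M:=\lfloor n^3/10\rfloor$ and, for $1\le j\le M$, choose $d_j\le1$ with $\sigma(d_j)=4^j\delta_n$. By \eqref{doubling}, $d_{j+1}\ge16d_j$ and $d_M\le Ce^{-1.7n^3}$. Moreover $d_1\ge\tau^{1/10}$, because \eqref{N} gives $\sigma(\tau^{1/10})\le C\Delta^{1/10}<\sigma(d_1)$. Set
\[
G_j:=5\tau\Z\cap[d_j,2d_j],\qquad G:=G_1\cup\cdots\cup G_M .
\]
The intervals $U_u$, $u\in G$, lie in $[0,\delta_{n+1}]$ and are at distance at least $\tau$ from each other. Also $|x|+w\le\sigma(u)$ for every $u\in G$.

\begin{lemma}\label{many}
With probability at least $1-Cn^{-3}$, the set $G$ contains at least $\tau^{-1/3}$ candidates.
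\end{lemma}

\begin{proof}
We use the second moment method. Let
\[
\xi_u:=\frac{\sigma(u)}w\mathbf 1_{|X(u)-x|\le w},\qquad Z_j:=\frac1{\#G_j}\sum_{u\in G_j}\xi_u,\qquad Z:=\sum_{j=1}^MZ_j .
\]
Since $|x|+w\le\sigma(u)$, we have $c\le E\xi_u\le C$, so $EZ\ge cM$. For $0<u<v$, monotonicity and subadditivity of $\sigma^2$ give
\[
0\le E[X(u)X(v)]\le\sigma^2(u),\qquad \big|E[X(u)(X(v)-X(u))]\big|\le\tfrac12\min\big(\sigma^2(u),\sigma^2(v-u)\big).
\]
The covariance matrix of $(X(u),X(v))$ thus has determinant at least $\frac34\sigma^2(u)\sigma^2(v-u)$. Hence
\[
E[\xi_u\xi_v]\le C\frac{\sigma(v)}{\sigma(v-u)}\le C\sqrt{\frac v{v-u}} .
\]
Together with $\xi_u\le\sigma(u)/\sigma(\tau)\le\sqrt{u/\tau}$, this shows that $E[Z_j^2]\le C$.

If $u\in G_j$ and $v\in G_{j'}$ with $j<j'$, the correlation $\rho$ of $X(u)$ and $X(v)$ lies in $[0,\sqrt2\cdot4^{j-j'}]$. The standard bivariate normal density with correlation $\rho\le1/2$ is uniformly within $C\rho$ of the product density. So $|\mathrm{Cov}(\xi_u,\xi_v)|\le C4^{j-j'}$. Altogether $\mathrm{Var}(Z)\le CM$, and $Z\ge EZ/2$ with probability at least $1-C/M$.

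We next discard the points with $D_u>w$. By \eqref{chain} and concentration, $P(D_u>w/2)\le Ce^{-c\sqrt T}$. For $0\le s\le4\tau$, write
\[
X(u+s)-X(u)=R(s)+\chi(s)X(u),
\]
where the process $R$ is independent of $X(u)$ and $\chi$ is deterministic. By the Cauchy--Schwarz inequality, $|\chi|\le2\sigma(\tau)/\sigma(u)$. Let $D'_u$ be defined like $D_u$, with $R$ in place of the increments of $X$. On the event $\{|X(u)|\le\sigma(u)\}$ we have $|D_u-D_u'|\le2\sigma(\tau)\le w/4$. This event has probability more than $1/2$, is independent of $D'_u$, and contains $\{\xi_u>0\}$. Therefore
\[
E[\xi_u\mathbf 1_{D_u>w}]\le E[\xi_u]\,P(D_u'>3w/4)\le 2E[\xi_u]\,P(D_u>w/2)\le Ce^{-c\sqrt T}.
\]
By Markov's inequality, the points with $D_u>w$ contribute at most $EZ/4$ to $Z$, except with probability $Ce^{-cn^2}$.

So, with probability at least $1-Cn^{-3}$, the candidates contribute at least $cM$ to $Z$. A single point of $G_j$ contributes at most $C\sqrt{\tau/d_j}\le C\tau^{9/20}$. The lemma follows.
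\end{proof}

\subsection{Adding two spikes}

Let $r:=g(\tau)/2\le\tau/20$, and define
\[
\varphi(t):=1-\psi_r(|t|)/\psi_r(r).
\]
This function is even, vanishes outside $(-r,r)$, and is convex on $[0,\infty)$. It is therefore strictly decreasing in $|t|$ as long as it is positive. By \eqref{logar} and \eqref{N}, there is a constant $B\ge1$ such that $\varphi(r^B)\ge1/2$. For $p\ge r$, the decomposition \eqref{split} shows that $\varphi(t-p)=E[X(t)\zeta]$ with $\zeta=2Y(p)/\psi_r(r)$. Hence, by \eqref{N} again,
\begin{equation}\label{norm}
\|\varphi(\cdot-p)\|\le\sqrt{2/\psi_r(r)}\le C/\sigma(\tau).
\end{equation}

Consider all triples $\iota=(u,p^-,p^+)$, where $u\in G$ and $p^\pm\in r^B\Z$ is within distance $r^B$ of $V_u^\pm$. There are at most $\tau^{-C}$ of them. Put
\[
h_\iota:=2(\eps+5w)\big(\varphi(\cdot-p^+)-\varphi(\cdot-p^-)\big).
\]
By \eqref{height} and \eqref{norm}, $\|h_\iota\|=o(\sqrt T)$. If $C_1$ is a large enough constant, the event
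\[
\mathcal G:=\{\hat h_\iota\le C_1\sqrt T\,\|h_\iota\|\text{ for all }\iota\}
\]
has probability at least $1-\tau$. On $\mathcal G$ we have $\hat h_\iota+\|h_\iota\|^2/2\le o(T)$ for all $\iota$.

Let $\mathcal B$ be the set of paths for which no $U_u$, $u\in G$, contains a clean crossing of $J$. We must show that $P(\mathcal B)\le Cn^{-3}$. Let $\mathcal E_\iota$ be the set of paths in $\mathcal B\cap\mathcal G$ such that
\begin{itemize}
\item $u$ is a candidate;
\item the maximum over $V_u^+$ is attained at some $t^*$ with $|t^*-p^+|\le r^B$;
\item the minimum over $V_u^-$ is attained at some $s^*$ with $|s^*-p^-|\le r^B$.
\end{itemize}

\begin{lemma}\label{nine}
Any path belongs to at most nine of the sets $\mathcal E_\iota+h_\iota$.
\end{lemma}

\begin{proof}
Let $f=\omega+h_\iota$ with $\omega\in\mathcal E_\iota$. We first show that $f$ has a clean crossing of $J$ inside $U_u$. By \eqref{cand} and $\varphi(r^B)\ge1/2$, we have $f(s^*)\le a$ and $f(t^*)\ge b$. Let $t$ be the first time after $s^*$ at which $f=b$, and let $s$ be the last time before $t$ at which $f=a$. Then $\tilde J:=[s,t]\subset U_u$ and $f(\tilde J)=J$. Again by \eqref{cand},
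\[
f<b-\eps\ \text{ on }U_u\setminus(p^+-r,p^++r),\qquad f>a+\eps\ \text{ on }U_u\setminus(p^--r,p^-+r).
\]
Thus $|t-p^+|<r$ and $|s-p^-|<r$. It follows that $|\tilde J|\ge\tau$ and $g(|\tilde J|)\ge2r$. So $\tilde J^-$ lies to the left of $p^+-r$, and $\tilde J^+$ lies to the right of $p^-+r$. The last display then shows that $\tilde J$ is a clean crossing.

On every other interval $U_v$, $v\in G$, the path $f$ coincides with $\omega\in\mathcal B$. Hence $U_u$ is the only one of these intervals containing a clean crossing, and $f$ determines $u$.

On $V_u^+$, the shift $h_\iota$ is a positive multiple of $\varphi(\cdot-p^+)$. A point $z\in V_u^+$ with $|z-p^+|>r^B$ has $\omega(z)\le\omega(t^*)$ and $h_\iota(z)<h_\iota(t^*)$. So every maximizer of $f$ on $V_u^+$ is within $r^B$ of $p^+$. Given $f$, this leaves at most three choices for $p^+$, and likewise for $p^-$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
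Let $\mathcal N$ be the number of candidates in $G$. A path in $\mathcal B\cap\mathcal G$ belongs to at least $\mathcal N$ of the sets $\mathcal E_\iota$. By Lemma \ref{nine} and the Cameron--Martin formula,
\[
9\ \ge\ \sum_\iota P(X\in\mathcal E_\iota+h_\iota)\ \ge\ e^{-o(T)}\sum_\iota P(X\in\mathcal E_\iota)\ \ge\ \tau^{o(1)}\,E\big[\mathcal N\,\mathbf 1_{\mathcal B\cap\mathcal G}\big].
\]
Combining this with Lemma \ref{many}, we get
\[
P(\mathcal B)\le Cn^{-3}+\tau+9\tau^{1/3-o(1)}\le C'n^{-3}.
\]
Outside $\mathcal B$ there is a clean crossing contained in some $U_u\subset[0,\delta_{n+1}]$, and its length is at most $4\tau\le e^{-(n+1)^4}$.
\end{proof}

\section{Comments}

\paragraph{The critical window.} Theorem \ref{criterion} is not an equivalence. Among logarithmic processes, it does not cover those for which the ratio $\log(1/\eta)/\log(1/m)$ tends to infinity more slowly than every power of $\log(1/m)$. We do not know the exact threshold inside this window.

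\paragraph{Occupation measures.} Concavity of $\sigma^2$ also provides the two inputs of the Harris chain argument of \cite{CK14}. For distinct nonzero $x_1,\ldots,x_p$ and $x_0=0$, take the function $V(\mathbf x)=\max_i|x_i|+\sum_{i<j}|x_i-x_j|^{-1/2}$ used there. By \eqref{doubling}, $E[V(X(\mathbf x))]\le C(1+\sqrt{V(\mathbf x)})$. Moreover the Gaussian vector $X(\mathbf x)$ is nondegenerate, because the variances $t$ and $t\wedge\rho$ have almost everywhere positive spectral densities. That argument then gives the convergence in distribution of the occupation measures of $W_{1,n}$ over $[0,1]$. It would be interesting to lift the limit to a measure on $\cC$, and to ask how much of $\sigma$ the resulting measured pseudo-arc remembers up to homeomorphism.

\paragraph{Fractional Brownian motion.} Together with \cite{CC21}, Theorem \ref{criterion} shows that no Hurst index $H\le1/2$ produces the pseudo-arc. For $H>1/2$ the variance is not concave and we have not treated this case, although we expect the same answer.

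\paragraph{A single bonding map.} The proofs of Lemmas \ref{osc} and \ref{record} do not use the independence of the $X_n$. It enters Section \ref{s:pseudo} only through Proposition \ref{limit}. If one sample path is composed with itself, the topology of the inverse limit should therefore be decided by the large-scale dynamics of that path. With what probability is it the pseudo-arc?

\paragraph{The pseudo-circle.} One may also iterate random maps $t\mapsto t+X_n(t)$ of the circle, with $X_n$ periodic and satisfying \eqref{P}. We conjecture that the inverse limit is almost surely Bing's pseudo-circle.

\end{document}
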